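\documentclass[aps,10pt,twocolumn,prl,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\newcommand{\dH}{\delta\!H}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Optimal work extraction from Lindbladian invariance transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markovian master equation can be split into a Hamiltonian and a dissipator in infinitely many ways. The choice is known to change the energy flux and the ergotropy of a thermalizing qubit, but the best achievable gain has remained open. Here, we find it for thermal systems of any dimension $d$ with transition frequencies up to $\omega$. We allow arbitrary time-dependent transformations and arbitrary unitary discharges. We prove that, for weak damping, the net work per local-oscillator photon is at most $\frac{\omega}{4}\coth(\beta\omega/2)\,\eta_d$, where $\eta_d=1-[d\sinh(\beta\omega/2)/\sinh(d\beta\omega/2)]^2$, and we construct a ladder that saturates this value for every $d$ and every temperature. We also obtain the optimal strategy for each given system at small photon flux and for the qubit at any flux, together with a sharp bound on the stored ergotropy. As a by-product, the second law for coherently driven systems is tightened by the optimal factor $1/\eta_d$.
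\end{abstract}

\maketitle

When a physical law admits many equivalent descriptions, two questions arise: which quantities tell the descriptions apart, and how large the difference can be made. Open quantum systems offer a clear instance. A master equation in the GKSL form survives a mixing and a displacement of its jump operators, as long as the Hamiltonian is shifted to compensate~\cite{BP}. These are the Lindbladian Invariance Transformations (LITs).

Nicacio and Maia showed that heat and power change under LITs~\cite{NM}. Vianna de Almeida, Nicacio and Santos then proposed to use this freedom to optimize physical tasks~\cite{ANS}. For a qubit in a thermal bath, they found that a LIT can enhance the energy flux for as long as the initial coherence lasts, and that it endows the Gibbs state with ergotropy. Both effects grow without limit with the displacement, to which no cost was assigned. The optimization itself, larger systems and general time dependences were left open.

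Related limits come from the thermodynamics of coherent light. Counting the coherent part of a field as work~\cite{Monsel} leads, for a driven cavity, to a second law tighter than the usual one~\cite{Schrauwen}. Weakly coherent reservoirs also obey a modified second law~\cite{Rodrigues}, and specific machines fuelled by them have been optimized~\cite{Hammam}. These laws do not involve the number of levels of the working system. To our knowledge, the best performance of a $d$-level system has not been determined.

Here, we charge each strategy for the local-oscillator photons it uses and find the largest work and the largest ergotropy that one photon can provide. The main result is the bound (\ref{main}), which the ladder (\ref{ladder}) saturates at weak damping and small photon flux. The optimal flux needs no initial coherence and can be sustained indefinitely. For a qubit with damping rate $\gamma$, it delivers $(\omega/\gamma)^2$ times more power than collecting the ergotropy of Ref.~\cite{ANS} once per relaxation time. At high temperature, $d$ levels give a further factor $(d^2-1)/3$.

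\subsection{Thermal dynamics and LIT strategies with a budget}

We set $\hbar=k_B=1$ and consider a $d$-level system in contact with a bath at temperature $T=1/\beta$, $0<T<\infty$. It evolves by $\dot\rho=\cL\rho=-i[H,\rho]+\cD\rho$, with
\begin{equation}
\cD\rho=\sum_\mu\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big).
\end{equation}
The jump operators come in thermal pairs~\cite{BP},
\begin{equation}
\begin{gathered}
L_{k-}=\sqrt{n_k+1}\,A_k,\qquad L_{k+}=\sqrt{n_k}\,A_k^\dagger,\\
[H,A_k]=-\omega_kA_k,\qquad n_k=(e^{\beta\omega_k}-1)^{-1},
\end{gathered}
\label{thermal}
\end{equation}
where $0<\omega_k\le\omega$ and the rates are absorbed in $A_k$. The number of pairs is arbitrary and degeneracies are allowed. Taking the trace of the commutator gives $\Tr A_k=0$. We write $x=\beta\omega/2$ and $q=e^{-\beta\omega}$.

We assume that only multiples of the identity commute with all $A_k$ and $A_k^\dagger$. By Spohn's theorem~\cite{Spohn77}, the generator $\cD-i[K,\cdot\,]$ then drives every state to a unique stationary state $\rho_K$, for any Hermitian $K$. For $K=0$ and $K=H$, this is the Gibbs state $\rho_\beta$.

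A LIT replaces $L_\mu$ with $U_{\mu\nu}L_\nu+\Gamma_\mu$, where $U$ is unitary, and $H$ with $H'=H+\dH$. In terms of $z=U^\dagger\Gamma$, one has $\dH=\sum_\mu(z_\mu^*L_\mu-z_\mu L_\mu^\dagger)/2i$, up to a scalar that affects neither ergotropy nor net work. Hence,
\begin{equation}
\dH=\sum_k(\alpha_k^*A_k+\alpha_kA_k^\dagger),
\end{equation}
with $\alpha_k=\frac i2(\sqrt{n_k+1}\,z_{k-}-\sqrt{n_k}\,z_{k+}^*)$.

In the optical implementation of Ref.~\cite{ANS}, the $\Gamma_\mu$ are the amplitudes of local oscillators. We therefore take their photon flux $\Phi=\sum_\mu|\Gamma_\mu|^2$ as the budget. By the Cauchy--Schwarz inequality, the $\alpha_k$ available within this budget are exactly those with
\begin{equation}
4\sum_k\tanh(\beta\omega_k/2)\,|\alpha_k|^2\le\Phi .
\label{budget}
\end{equation}
Since $\omega\coth(\beta\omega/2)$ increases with $\omega$, they satisfy
\begin{equation}
\cP_{\rm in}\equiv\sum_k\omega_k|\alpha_k|^2\le\cP_0\equiv\frac{\omega\Phi}{4}\coth x .
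\label{Pin}
\end{equation}
The transformed dissipator is $\cD+i[\dH,\cdot\,]$. It describes a bath whose resonant modes are displaced by the amplitudes $-i\alpha_k$~\cite{Rodrigues,Schrauwen}, so $\cP_{\rm in}$ can be read as the coherent power supplied by the transformed reservoir.

A \textit{protocol} of duration $\tau$ starts from $\rho_\beta$. It consists of any piecewise smooth $\alpha_k(t)$, switched on at $t=0$ and off at $t=\tau$, and of any finite sequence of instantaneous unitaries. We call these unitaries \textit{discharges}, since they are the operations that define ergotropy~\cite{ABN}. Once they are fixed, $\rho(t)$ does not depend on the LIT.

The net work $W$ is the energy removed by the discharges, measured with $H'$, minus the work spent in changing $H'$, including the switching. Energy balance gives
\begin{equation}
W=\int_0^\tau\!\mathcal J'\,dt-\Tr\big[H(\rho(\tau)-\rho_\beta)\big],
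\label{balance}
\end{equation}
where $\mathcal J'=\Tr(H'\cL\rho)$. For a static LIT, $\mathcal J'$ is the energy flux of Ref.~\cite{ANS}. The optimal sustained power is
\begin{equation}
\cP^*(\Phi)=\limsup_{\tau\to\infty}\ \sup\,W/\tau ,
\end{equation}
where the supremum runs over protocols whose photon flux never exceeds $\Phi$.

\subsection{States accessible to a protocol}

We first show that no protocol can make the system too pure. Let $g_i=q^{i-1}(1-q)/(1-q^d)$, $i=1,\dots,d$, be the Gibbs populations of a ladder with spacing $\omega$. Let $\cG$ be the compact set of states whose eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ are majorized by $g$. This means that $\Delta_m\equiv\sum_{i\le m}(\lambda_i-g_i)\le0$ for all $m$.

\textit{Every protocol keeps the state in $\cG$.} The corresponding fact is known for diagonal states of an equidistant ladder controlled by permutations~\cite{Dirr,vomEnde}. We need it for all unitaries and all generators of the form (\ref{thermal}).

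Discharges preserve the spectrum. Moreover, $e^{t\cL}=\lim_N(1-t\cL/N)^{-N}$, and $(1-h\cL)^{-1}=\int_0^\infty e^{-u}e^{uh\cL}du$ maps states to states for $h>0$. It is therefore enough to show that a state $\rho$ with $\rho-h\cL\rho=\rho_0\in\cG$ belongs to $\cG$.

Suppose it does not, and let $m$ maximize $\Delta_m$, so that $\Delta_m>0$. As $\Delta_0=\Delta_d=0$, we have $1\le m<d$, and maximality gives $\lambda_m\ge g_m$ and $\lambda_{m+1}\le g_{m+1}$. Thus $\lambda_j\le q\lambda_i$ whenever $i\le m<j$. In an eigenbasis of $\rho$, define
\begin{equation}
w_{ij}=\sum_k\big[(n_k+1)|(A_k)_{ij}|^2+n_k|(A_k)_{ji}|^2\big].
\end{equation}
Because $q(n_k+1)\le n_k$, these rates obey $qw_{ij}\le w_{ji}$. The projector $P$ onto the first $m$ eigenvectors commutes with $\rho$, so
\begin{equation}
\Tr(P\cL\rho)=\sum_{i\le m<j}(w_{ij}\lambda_j-w_{ji}\lambda_i)\le0 .
\end{equation}
Then $\Tr P\rho\le\Tr P\rho_0\le\sum_{i\le m}g_i$, which contradicts $\Delta_m>0$. Hence $\cG$ is invariant. It contains the maximally mixed state, which relaxes to $\rho_\beta$, so it contains $\rho_\beta$ as well. This proves the claim. The Hamiltonian played no role, and so $\cG$ is also invariant under any additional drive and contains every $\rho_K$.

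Two consequences will be used. First, $\rho\ge g_d$ on $\cG$. Second, since $1/\lambda$ is convex, majorization gives $\Tr\rho^{-1}\le\sum_ig_i^{-1}=\sinh^2(dx)/\sinh^2x$. In other words,
\begin{equation}
\eta(\rho)\equiv1-\frac{d^2}{\Tr\rho^{-1}}\ \le\ \eta_d\equiv1-\left[\frac{d\sinh x}{\sinh(dx)}\right]^2 .
\label{eta}
\end{equation}

\subsection{Energy flux and work in $d$-level systems}

The strength of the damping will enter through
\begin{equation}
\epsilon^2=\sum_{k,l}\frac{c_{kl}^2}{4\omega_k\omega_l},\quad c_{kl}=\|[A_l,A_k]\|+\|[A_l^\dagger,A_k]\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. The number $\epsilon$ is a ratio of damping rates to transition frequencies, and it vanishes in the weak-coupling limit. Our main result is the following.

\textit{For every system of the form (\ref{thermal}) and every protocol, of any duration and any budget $\Phi(t)$,}
\begin{equation}
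\begin{aligned}
W&\le(\sqrt{\eta_d}+\epsilon)^2\int_0^\tau\!\cP_{\rm in}\,dt\\
&\le(\sqrt{\eta_d}+\epsilon)^2\,\frac{\omega}{4}\coth x\int_0^\tau\!\Phi\,dt .
\end{aligned}
\label{main}
\end{equation}
\textit{For a single pair of jumps, of frequency $\omega$, the prefactor improves to $\eta_d+\epsilon^2$. For no $d\ge2$ and no temperature can $\eta_d$ be replaced by a smaller constant.}

We derive the bound now and prove its sharpness in the next section. Let $S$ be the von Neumann entropy and let $\Pi(\rho)=-\Tr[(\ln\rho+\beta H)\cD\rho]$ be the entropy production rate in the original strategy~\cite{Spohn78}. Between discharges, $\Tr(H\cL\rho)=T(\dot S-\Pi)$, while discharges leave $S$ unchanged. Equation (\ref{balance}) becomes
\begin{equation}
\begin{gathered}
W=\int_0^\tau\! f\,dt-\big[F(\rho(\tau))-F(\rho_\beta)\big],\\
f(\rho)=\Tr(\dH\,\cL\rho)-T\,\Pi(\rho),
\end{gathered}
\label{Wf}
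\end{equation}
with $F(\rho)=\Tr H\rho-TS$. The Gibbs state minimizes $F$, so $W\le\int f\,dt$. It remains to bound $f$ on $\cG$.

We use the representation of thermal dissipators by currents and logarithmic means~\cite{CM,VH}. Define $J_k=(n_k+1)A_k\rho-n_k\rho A_k$. Direct expansion shows that $\cD\rho=\frac12\sum_k([J_k,A_k^\dagger]+{\rm h.c.})$. For Hermitian $X$, therefore,
\begin{equation}
\Tr(X\cD\rho)=\sum_k\Real\Tr\big([X,A_k]^\dagger J_k\big).
\label{current}
\end{equation}
In an eigenbasis of $\rho$, the logarithmic mean of $(n_k+1)\lambda_j$ and $n_k\lambda_i$ is
\begin{equation}
\Lambda^k_{ij}=\int_0^1[(n_k+1)\lambda_j]^s\,[n_k\lambda_i]^{1-s}\,ds .
\end{equation}
Using $(n_k+1)/n_k=e^{\beta\omega_k}$ and Eq.~(\ref{thermal}), we find
\begin{equation}
(J_k)_{ij}=-\Lambda^k_{ij}\,[\ln\rho+\beta H,A_k]_{ij},
\label{force}
\end{equation}
and Eq.~(\ref{current}) then yields
\begin{equation}
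\Pi=\sum_{k,i,j}|(J_k)_{ij}|^2/\Lambda^k_{ij}.
\label{Pi}
\end{equation}

Introduce the norms $\|X\|_k^2=\beta\omega_k\sum_{ij}\Lambda^k_{ij}|X_{ij}|^2$. We have $\lambda_j^s\lambda_i^{1-s}\le s\lambda_j+(1-s)\lambda_i$ and $\int_0^1(n_k+1)^sn_k^{1-s}ds=1/\beta\omega_k$. It follows that $\|X\|_k\le\|X\|$ and that $\Lambda^k_{ii}=\lambda_i/\beta\omega_k$.

The finite dimension enters in the next step. The diagonal currents are $(J_k)_{ii}=\lambda_i(A_k)_{ii}$, so $\Tr J_k=\langle A_k\rangle$, whereas $\Tr(\rho^{-1}J_k)=\Tr A_k=0$. We may thus subtract any multiple of the second trace from the first. The best choice is
\begin{equation}
\langle A_k\rangle=\Tr(QJ_k),\qquad Q=1-\frac{d\,\rho^{-1}}{\Tr\rho^{-1}},
\label{Q}
\end{equation}
for which $\|Q\|_k^2=\langle Q^2\rangle=\langle Q\rangle=\eta(\rho)$.

The Hamiltonian part of $\Tr(\dH\,\cL\rho)$ equals $\langle i[H,\dH]\rangle=2\sum_k\Real(-i\omega_k\alpha_k^*\langle A_k\rangle)$. Combining this with Eqs.~(\ref{current}) and (\ref{Q}),
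\begin{equation}
\begin{gathered}
\Tr(\dH\,\cL\rho)=\sum_k\Real\Tr(v_k^\dagger J_k),\\
v_k=2i\omega_k\alpha_kQ+[\dH,A_k].
\end{gathered}
\end{equation}
We subtract $T$ times Eq.~(\ref{Pi}) and complete the square in each matrix element of $J_k$. This gives
\begin{equation}
f\le\sum_k\frac{\|v_k\|_k^2}{4\omega_k}.
\label{square}
\end{equation}
By Eq.~(\ref{eta}), $\|v_k\|_k\le2\omega_k|\alpha_k|\sqrt{\eta_d}+\sum_lc_{kl}|\alpha_l|$. The matrix $c_{kl}/(2\sqrt{\omega_k\omega_l})$ has Frobenius norm $\epsilon$. The triangle inequality for the vector with entries $\|v_k\|_k/(2\sqrt{\omega_k})$ then gives $f\le(\sqrt{\eta_d}+\epsilon)^2\cP_{\rm in}$. Together with Eq.~(\ref{Pin}), this proves Eq.~(\ref{main}).

For a single pair, $v=\alpha(2i\omega Q-C)$ with $C=[A,A^\dagger]$, and $\epsilon=\|C\|/2\omega$. Since $Q$ is real and diagonal and $C$ has a real diagonal, the cross term in $\|v\|_1^2$ vanishes. Hence $f\le(\eta_d+\epsilon^2)\cP_{\rm in}$, as stated.

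The argument also has a consequence that does not involve LITs. Keep only the terms $i=j$ in Eq.~(\ref{Pi}) and apply the Cauchy--Schwarz inequality to Eq.~(\ref{Q}). Under any Hamiltonian drive, starting from $\rho_\beta$ or in a steady state, one obtains
\begin{equation}
T\,\Pi\ \ge\ \frac1{\eta_d}\sum_k\omega_k|\langle A_k\rangle|^2 .
\label{second}
\end{equation}
With $\eta_d$ replaced by $1$, this is the form taken by the tighter second law of Ref.~\cite{Schrauwen}, which an empty cavity saturates. At $T>0$, no finite system with $\langle A_k\rangle\ne0$ can do so. In a steady state with one pair of jumps, $T\Pi/\omega$ is the net rate of photon emission. Equation (\ref{second}) then says that the coherent fraction of this emission is at most $\eta_d$.

\subsection{Optimal strategies}

Any stationary state $\rho_K$ can be maintained by discharges. Take a static LIT and apply $e^{-is(K-H)}$ at intervals $s$. By the Trotter formula, the evolution converges to the one generated by $\cD-i[K,\cdot\,]$ as $s\to0$, uniformly on $[0,\tau]$. The function $f$ is continuous on $\cG$ and $F$ is bounded. Letting $s\to0$ and then $\tau\to\infty$ in Eq.~(\ref{Wf}), we get
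\begin{equation}
\cP^*\ge f(\rho_K).
\label{hold}
\end{equation}

This suffices to solve the problem for any given system at small budget. Let $\cM Y=\int_0^1\rho_\beta^sY\rho_\beta^{1-s}ds$. On Hermitian operators with $\Tr\rho_\beta Y=0$, we use the Kubo--Mori product $(X,Y)=\Tr(X\cM Y)$ and the maps $\Omega=i[H,\cdot\,]$ and $R=-\cD^\dagger$. The map $\Omega$ is antisymmetric and commutes with $R$.

Writing $\rho=\rho_\beta+\cM Y$, we have $\ln\rho=\ln\rho_\beta+Y+O(Y^2)$. To first order in $Y$, Eqs.~(\ref{current}) and (\ref{force}) give
\begin{equation}
(RX,Y)=\Real\sum_{k,i,j}\Lambda_{ij}^k\,[X,A_k]_{ij}^*\,[Y,A_k]_{ij},
\end{equation}
with $\Lambda$ evaluated at $\rho_\beta$. Hence $R$ is symmetric, and it is positive definite by our assumption on the $A_k$. Also,
\begin{equation}
f=\big((\Omega-R)\dH,Y\big)-T\,(Y,RY)+O(Y^3).
\label{quad}
\end{equation}

By Eqs.~(\ref{force}) and (\ref{Pi}), $\Pi$ vanishes only at $\rho_\beta$. Its Hessian there is positive definite, so compactness gives $\Pi\ge c\,(Y,Y)$ on $\cG$ for some $c>0$. Consequently, $f\ge0$ requires $Y=O(\sqrt\Phi)$, and the remainder in Eq.~(\ref{quad}) is then $O(\Phi^{3/2})$. The quadratic part is maximal at $Y_*=\frac\beta2R^{-1}(\Omega-R)\dH$. Through $W\le\int f\,dt$, this maximum bounds the power of every protocol.

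To reach it, choose
\begin{equation}
K=\tfrac12(\Omega^{-1}R-1)\,\dH ,
\label{K}
\end{equation}
which is well defined because $\dH$ and $R\,\dH$ contain only nonzero frequencies. The identities $\cD\cM=-\cM R$ and $i[K,\rho_\beta]=\beta\cM\Omega K$ show that $\rho_K=\rho_\beta+\cM Y+O(\Phi)$ with $RY=-\beta\Omega K$. This means $Y=Y_*$, and Eq.~(\ref{hold}) applies. Using $(\Omega\dH,\dH)=0$, we conclude that \textit{the optimal power of any system of the form (\ref{thermal}) is}
\begin{multline}
\cP^*=\frac\beta4\max_\alpha\Big[(\Omega\dH,R^{-1}\Omega\dH)+(\dH,R\,\dH)\Big]\\+O(\Phi^{3/2}).
\label{given}
\end{multline}
The maximum is that of a quadratic form on the ellipsoid (\ref{budget}). The search over all time-dependent strategies has thus been reduced to a finite eigenvalue problem.

We now exhibit the best system. Take $H=\omega\sum_{j=1}^dj\,|j\rangle\langle j|$ and a single pair of jumps with
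\begin{equation}
A=\sum_{j=1}^{d-1}\sqrt{\kappa s_j}\,|j\rangle\langle j+1|,\quad s_j=j-d\,\frac{e^{j\beta\omega}-1}{e^{d\beta\omega}-1}.
\label{ladder}
\end{equation}
Here $s_0=s_d=0$, and strict convexity of the exponential makes the other $s_j$ positive. Only scalars therefore commute with both $A$ and $A^\dagger$. The differences $s_j-s_{j-1}$ are the eigenvalues of $Q$ at $\rho_\beta$, so $C=\kappa Q(\rho_\beta)$ and $\langle C\rangle_\beta=\kappa\eta_d$.

For any single pair, $RA=\frac12[(n+1)CA-nAC]$. In the present case, the part of $C$ proportional to $\rho_\beta^{-1}$ drops out, because $nA\rho_\beta^{-1}=(n+1)\rho_\beta^{-1}A$. This leaves $R\,\dH=\frac\kappa2\dH$. Moreover, $\Omega^2\dH=-\omega^2\dH$ and $(\dH,\dH)=2|\alpha|^2\langle C\rangle_\beta/\beta\omega$. Equation (\ref{given}) becomes
\begin{equation}
\cP^*=\eta_d\Big(1+\frac{\kappa^2}{4\omega^2}\Big)\cP_0+O(\Phi^{3/2}).
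\end{equation}
Since $\epsilon\le\kappa d/2\omega$, letting $\Phi\to0$ and then $\kappa/\omega\to0$ shows that Eq.~(\ref{main}) is sharp.

The same ladder shows that Eq.~(\ref{second}) is sharp. Indeed, for $K=-\dH/2$ one has $Y=\beta\Omega\dH/\kappa$. This gives $T\Pi=\omega\eta_d|\alpha|^2$ and $|\langle A\rangle|=\eta_d|\alpha|$ to leading order.

The optimal ladder tends to a truncated oscillator, $s_j=j$, at low temperature. It tends to a spin $(d-1)/2$, with $s_j\propto j(d-j)$, at high temperature. For $d\beta\omega\ll1$, one finds $\eta_d/\eta_2\simeq(d^2-1)/3$. At $\beta\omega=1$, the bath temperature used in Ref.~\cite{ANS}, the formula gives $\eta_2\simeq0.21$, $\eta_3\simeq0.46$ and $\eta_{10}\simeq0.995$.

For a qubit, the problem can be solved at every budget. Let $H=\frac\omega2\sigma_z$, $A=\sqrt{\gamma_0}\,\sigma_-$, $r_0=\tanh x$ and $\gamma=\gamma_0/r_0$. Write $r_\perp$ and $r_z$ for the transverse and longitudinal parts of the Bloch vector $\mathbf r$, and set $u=r_z+r_0/2$. Equation (\ref{budget}) gives
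\begin{equation}
\mathcal J'\le-\frac{\gamma\omega r_0}{4}-\frac{\gamma\omega}{2}u+\frac{r_\perp}{2}\sqrt{\Phi\gamma\Big(\omega^2+\frac{\gamma^2}4\Big)},
\label{Jq}
\end{equation}
with equality for a suitable $\alpha$. Discharges preserve $|\mathbf r|$, and between them
\begin{equation}
\partial_t|\mathbf r|^2=-2\gamma\big(r_\perp^2/2+u^2-r_0^2/4\big).
\end{equation}
The time average of $r_\perp^2/2+u^2$ is therefore $r_0^2/4+O(1/\tau)$. Applying the Cauchy--Schwarz inequality to the time average of Eq.~(\ref{Jq}) bounds $\cP^*$ by the right-hand side of
\begin{equation}
\cP^*=\frac{\gamma\omega r_0}{4}\left[\sqrt{1+\frac{2\Phi}{\gamma}\Big(1+\frac{\gamma^2}{4\omega^2}\Big)}-1\right].
\label{qubit}
\end{equation}

The bound is met at a point $\mathbf r\neq0$ of the ellipsoid $r_\perp^2/2+u^2=r_0^2/4$, the familiar set of stabilizable states~\cite{Recht}. There, the dissipative velocity is orthogonal to $\mathbf r$ and can be cancelled by a rotation. This point is thus a state $\rho_K$, at which $f=\mathcal J'$, and Eq.~(\ref{hold}) establishes the equality in Eq.~(\ref{qubit}).

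\subsection{Ergotropy in $d$-level batteries}

We turn to the second task of Ref.~\cite{ANS}, which concerns the ergotropy $\mathcal E=\max_V\Tr[H'(\rho_\beta-V\rho_\beta V^\dagger)]$ of the asymptotic state, with $V$ unitary. Define the anti-Hermitian operator $\Theta=\sum_k(\alpha_kA_k^\dagger-\alpha_k^*A_k)/\omega_k$ and the traceless Hermitian operator $B=[\dH,\Theta]$. Let $\lambda_{\max}$ denote the largest eigenvalue. \textit{For every system of the form (\ref{thermal}) and every LIT,}
\begin{equation}
\mathcal E\le\frac{\xi_d}{2}\,\lambda_{\max}(B),\qquad \xi_d=1-d\,\frac{e^{\beta\omega}-1}{e^{d\beta\omega}-1}.
\label{erg}
\end{equation}

The proof removes the perturbation by a unitary shift, in the spirit of Gaussian domination~\cite{DLS}. Since $[H,\Theta]=\dH$, Taylor's formula gives
\begin{equation}
H'=e^{-\Theta}He^{\Theta}-\int_0^1(1-s)\,e^{-s\Theta}Be^{s\Theta}\,ds .
\label{taylor}
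\end{equation}
Take the mean value in $V\rho_\beta V^\dagger$. As Gibbs states are passive~\cite{PW}, the first term contributes at least $\Tr H\rho_\beta$, which equals $\Tr H'\rho_\beta$. Any state $\varrho$ unitarily equivalent to $\rho_\beta$ obeys $\varrho\ge g_d$, so
\begin{equation}
\Tr\varrho B=\Tr[(\varrho-g_d)B]\le(1-dg_d)\,\lambda_{\max}(B).
\end{equation}
Noting that $1-dg_d=\xi_d$, we arrive at Eq.~(\ref{erg}).

For a single pair of frequency $\omega$, one has $B=2|\alpha|^2C/\omega$. Here $C=\cL(1)$ is a LIT invariant that measures how far the dynamics is from being unital. The bound reads
\begin{equation}
\mathcal E\le\xi_d\,\lambda_{\max}(C)\,\frac{\Phi}{4\omega}\coth x .
\label{erg1}
\end{equation}

\textit{The constant $\xi_d$ is optimal for every $d\ge2$ and every temperature.} To see this, choose $V=e^{-\Theta}$ in Eq.~(\ref{taylor}), which gives $\mathcal E\ge\frac12\langle B\rangle_\beta+O(\Phi^{3/2})$. The truncated oscillator $A=\sum_{j<d}\sqrt{\kappa j}\,|j\rangle\langle j+1|$ has $C=\kappa(1-d\,|d\rangle\langle d|)$. Hence $\lambda_{\max}(C)=\kappa$ and $\langle C\rangle_\beta=\kappa\xi_d$, and Eq.~(\ref{erg1}) is saturated as $\Phi\to0$.

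The two tasks can now be compared. For the qubit, Eq.~(\ref{erg1}) gives $\mathcal E\le r_0\gamma\Phi/4\omega$. Collecting this energy once per relaxation time yields a power of at most $r_0\gamma^2\Phi/4\omega$. In contrast, Eq.~(\ref{qubit}) gives $\cP^*\simeq r_0\omega\Phi/4$ for $\Phi\ll\gamma\ll\omega$. The optimal protocol wins by the factor $(\omega/\gamma)^2$, which is about $2\times10^3$ for the parameters $\gamma_0=10^{-2}\omega$ and $\beta\omega=1$ of Ref.~\cite{ANS}.

Equation (\ref{main}) also shows that switching on a LIT, discharging and switching it off at once gives no net gain. The stored ergotropy becomes net work only if the transformed reservoir is given time to pay for it.

The optimal protocols need not involve strong pulses. The function $f$ is unchanged when $\alpha_k\to\alpha_ke^{-i\omega_kt}$ and $\rho\to e^{-iHt}\rho e^{iHt}$ are applied together. With resonant local oscillators, the discharges therefore only have to supply the rotating field $e^{-iHt}Ke^{iHt}$. By Eq.~(\ref{K}), at weak damping and small budget this is a weak drive that cancels half of $\dH$.

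\section{Conclusion}

We have found how much a Lindbladian invariance transformation can achieve in a thermal system with $d$ levels. At weak damping, the fraction of the supplied coherent power that becomes work is at most $\eta_d$, whatever the time dependence of the strategy, and an explicit ladder reaches this value. The stored ergotropy obeys a similar sharp limit, set by $\xi_d$. Both constants are smaller than one for the same reason: jump operators and commutators are traceless in finite dimension, so a finite system cannot imitate a harmonic oscillator on all the levels that the bath populates.

Equation (\ref{second}) offers a direct test, since it only requires comparing the coherent and total emission of a driven emitter in a thermal field. Superconducting circuits coupled to waveguides and collectively damped spins are natural candidates.

Some questions remain. For a given system with $d>2$, we have the exact optimum at small budget but only bounds at large budget. Our protocols use no measurement feedback and no auxiliary system beyond the $d$ levels, and we have not included pure dephasing. It would be interesting to learn how $\eta_d$ changes when these restrictions are lifted, and whether it has a counterpart for several baths or for non-Markovian evolutions.

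\begin{thebibliography}{99}
\bibitem{BP} H.-P. Breuer and F. Petruccione, \textit{The Theory of Open Quantum Systems} (Oxford University Press, 2002).
\bibitem{NM} F. Nicacio and R. N. P. Maia, Gauge quantum thermodynamics of time-local non-Markovian evolutions, arXiv:2204.02966.
\bibitem{ANS} Y. Vianna de Almeida, F. Nicacio, and M. F. Santos, Physical consequences of Lindbladian invariance transformations, arXiv:2407.02590.
\bibitem{Monsel} J. Monsel, M. Fellous-Asiani, B. Huard, and A. Auff\`eves, Phys. Rev. Lett. \textbf{124}, 130601 (2020).
\bibitem{Schrauwen} M. Schrauwen, A. Daniel, M. Janovitch, and P. P. Potts, A thermodynamic framework for coherently driven systems, arXiv:2505.08558.
\bibitem{Rodrigues} F. L. S. Rodrigues, G. De Chiara, M. Paternostro, and G. T. Landi, Thermodynamics of weakly coherent collisional models, arXiv:1906.08203.
\bibitem{Hammam} K. Hammam, Y. Hassouni, R. Fazio, and G. Manzano, Optimizing autonomous thermal machines powered by energetic coherence, arXiv:2101.11572.
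\bibitem{Spohn77} H. Spohn, Lett. Math. Phys. \textbf{2}, 33 (1977).
\bibitem{ABN} A. E. Allahverdyan, R. Balian, and Th. M. Nieuwenhuizen, Europhys. Lett. \textbf{67}, 565 (2004).
\bibitem{Dirr} G. Dirr, F. vom Ende, and T. Schulte-Herbr\"uggen, Reachable sets from toy models to controlled Markovian quantum systems, arXiv:1905.01224.
\bibitem{vomEnde} F. vom Ende, E. Malvetti, G. Dirr, and T. Schulte-Herbr\"uggen, Exploring the limits of controlled Markovian quantum dynamics with thermal resources, arXiv:2303.01891.
\bibitem{Spohn78} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{CM} E. A. Carlen and J. Maas, J. Funct. Anal. \textbf{273}, 1810 (2017).
\bibitem{VH} T. Van Vu and Y. Hasegawa, Geometrical bounds of the irreversibility in Markovian systems, arXiv:2005.02871.
\bibitem{Recht} B. Recht, Y. Maguire, S. Lloyd, I. L. Chuang, and N. A. Gershenfeld, Using unitary operations to preserve quantum states in the presence of relaxation, arXiv:quant-ph/0210078.
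\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978).
\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. \textbf{58}, 273 (1978).
\end{thebibliography}

\end{document}
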